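\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Multiplicity without symmetry or convexity]{Multiplicity without symmetry or convexity for the Minkowski mean curvature equation}
\author{Claude}
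\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet and Neumann problems for
$$-\dv\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\lambda u+\mu h(x,u)$$
on a bounded $C^2$ domain of $\R^N$. Boscaggin and Ziegele proved that the number of solutions tends to infinity with $\mu$ when $h$ is odd and, in the Neumann case, the domain is convex. We obtain this conclusion on every domain, for superlinear terms $h$ which are odd only to leading order at $u=0$. Supercritical growth is allowed if $\lambda$ is not a positive eigenvalue of $-\Delta$. The solutions are strictly spacelike and have positive energy. We also find arbitrarily many negative-energy solutions for two classes of non-odd problems. Finally, under the hypotheses of Boscaggin and Ziegele, we give explicit thresholds and obtain sign-changing Dirichlet solutions. For $h=|u|^{q-2}u$, $q>2$, this yields at least $c\mu^{N/q}$ pairs of solutions with energy of each sign, which is the exact order when $N=1$.
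\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper deals with the number of solutions of
\begin{equation}\label{P}
\begin{cases}
-\cM u=\lambda u+\mu h(x,u)&\text{in }\Omega,\\
\cB u=0&\text{on }\partial\Omega,
\end{cases}
\qquad
\cM u:=\dv\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right).
\end{equation}
Here $\Omega\subset\R^N$ is a bounded $C^2$ domain, $\lambda,\mu\ge0$, and the boundary condition is of Dirichlet ($\cB=\cD$) or Neumann ($\cB=\cN$) type. We always assume that
\begin{itemize}
\item[$(h_1)$] $h$ is a Carath\'eodory function, bounded on $\Omega\times[-\varrho,\varrho]$ for every $\varrho>0$.
\end{itemize}
A \emph{solution} is a weak solution $u\in W^{1,\infty}(\Omega)$ which is strictly spacelike, that is, $\|\nabla u\|_\infty<1$. We put $f(x,s)=\lambda s+\mu h(x,s)$ and denote by $H$ and $F$ the primitives of $h$ and $f$ that vanish at $s=0$. The \emph{energy} of $u$ is
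\[
I(u)=\int_\Omega\big(1-\sqrt{1-|\nabla u|^2}\big)\,dx-\int_\Omega F(x,u)\,dx .
\]
The positive eigenvalues of $-\Delta$ under the condition $\cB$ are written $\lambda_1^\cB\le\lambda_2^\cB\le\cdots$, and $\lambda_0^\cB=0$.

Our starting point is the paper \cite{BZ} of Boscaggin and Ziegele, which improves on \cite{JS} and uses the following hypotheses:
\begin{itemize}
\item[$(H_\cB)$] $\Omega$ is convex if $\cB=\cN$;
\item[$(h_2)$] $h(x,s)=-h(x,-s)>0$ for a.e.\ $x$ and all $s>0$;
\item[$(h_3)$] $H(x,s)=o(s^2)$ as $s\to0$, uniformly in $x$.
\end{itemize}
Under $(H_\cB)$ and $(h_2)$ they find $k$ pairs of negative-energy solutions when $\lambda>\lambda_k^\cB$ \cite[Theorem 1.1]{BZ}. If also $(h_3)$ holds and $\lambda\in[\lambda_k^\cB,\lambda_{k+1}^\cB)$, then for any $j\ge\max\{1,k\}$ and large $\mu$ they find $j$ pairs with negative energy and $j-k$ pairs with positive energy \cite[Theorem 1.5]{BZ}.

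Both oddness and convexity are essential to their proof. Without oddness, arbitrarily many solutions are known in radial problems \cite{BCZ,BCZ2,BG,DW}. On general domains the results we know of give a fixed small number of solutions \cite{BJM,BCZ,COOR,GL}. Convexity comes from Maniscalco's gradient estimate for the Neumann problem \cite{Ma}; the lack of such an estimate on other domains is pointed out in \cite{Ma,Zi}.

Our first result needs neither hypothesis. Its assumptions concern only small values of $s$:
\begin{itemize}
\item[$(h_4)$] there are $\delta\in(0,1]$, $2<p\le q$ and $C>0$ such that $H\in C^1(\overline\Omega\times[-\delta,\delta])$ and, for $x\in\overline\Omega$ and $0<|s|\le\delta$,
\[
0<pH(x,s)\le s\,h(x,s)\le qH(x,s),\qquad|\nabla_xH(x,s)|\le CH(x,s);
\]
\item[$(h_5)$] $H(x,-s)/H(x,s)\to1$ as $s\to0$, uniformly in $x$.
\end{itemize}

\begin{theorem}\label{thA}
Let $\Omega$ be any bounded $C^2$ domain, let $\cB\in\{\cD,\cN\}$, and assume $(h_4)$ and $(h_5)$. Let $\lambda\ge0$; if $(N-2)q>2N$, assume that $\lambda\ne\lambda_i^\cB$ for all $i\ge1$. Then for every $j\ge1$ there are $\mu_j,C_j>0$ such that, for all $\mu>\mu_j$, problem \eqref{P} has $j$ solutions with distinct positive energies and $\|u\|_\infty\le C_j\mu^{-1/q}$. If $\cB=\cN$, they all change sign.
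\end{theorem}

No rate is required in $(h_5)$. If $h=h(s)$ is smooth and $sh(s)>0$ for small $s\ne0$, then the first nonzero term of its Taylor series has odd degree. Hence we have the following statement, in which no symmetry is assumed.

\begin{corollary}
Let $h=h(s)$ be smooth, with $sh(s)>0$ for small $s\ne0$, $h'(0)=0$, and $h^{(n)}(0)\neq0$ for some $n$. On every bounded $C^2$ domain, and for both boundary conditions, the number of solutions of $-\cM u=\mu h(u)$ tends to infinity as $\mu\to+\infty$.
\end{corollary}

For instance, this applies to $h(s)=s^3+s^4$ in every dimension. The next theorem removes oddness on the negative-energy side. Part (a) imposes nothing on $h$ beyond $(h_1)$.

\begin{theorem}\label{thB}
Assume $(H_\cB)$ and let $j\ge1$. Problem \eqref{P} has $j$ solutions with distinct negative energies in each of the following cases:
\begin{itemize}
\item[(a)] $\mu\ge0$ is fixed and $\lambda$ is large enough;
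\item[(b)] $\lambda\ge0$ is fixed, $(h_4)$ holds, there is $\sigma>N(N+q)/p$ such that
\[
|H(x,-s)-H(x,s)|\le C|s|^\sigma H(x,s)\qquad\text{for }x\in\Omega,\ |s|\le\delta,
\]
and $\mu$ is large enough.
\end{itemize}
\end{theorem}

Finally, we return to the hypotheses of \cite{BZ} and strengthen the conclusions.

\begin{theorem}\label{thC}
Assume $(H_\cB)$ and $(h_2)$, and let $j\ge1$. Suppose that either $\lambda>\lambda_j^\cB$, or $\Omega$ contains $2j+1$ disjoint balls $B_{2\rho}(x_i)$ with
\begin{equation}\label{balls}
\frac1{|B_\rho|}\int_{B_\rho(x_i)}F(x,\rho)\,dx\ge2^{N+1},\qquad i=1,\dots,2j+1.
\end{equation}
\begin{itemize}
\item[(a)] Problem \eqref{P} has at least $j$ pairs of solutions with negative energy. If $\cB=\cD$, at least $j-1$ such pairs change sign.
\item[(b)] If $(h_3)$ holds and $\lambda<\lambda_{k+1}^\cB$ with $0\le k<j$, there are also at least $j-k$ pairs with positive energy. If $\cB=\cD$, at least $j-\max\{1,k\}$ such pairs change sign.
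\end{itemize}
In particular, if $H(x,s)\ge c|s|^q$ for small $s$ and for $x$ in a nonempty open set, then for large $\mu$ one can take $j\ge c'\mu^{N/q}$, with $c'>0$ independent of $\lambda$ and $\mu$.
\end{theorem}

By $(h_2)$, condition \eqref{balls} holds for any given $j$ once $\mu$ is large. So Theorem \ref{thC} contains the multiplicity counts of both theorems of \cite{BZ}, where the growth of $j$ with $\mu$ is not estimated. Sign-changing Dirichlet solutions are identified in \cite{BZ} only for $\mu=0$.

\begin{remark}
The exponent $N/q$ is optimal for $N=1$. Let $\Omega=(0,1)$, $\lambda=0$ and $h=|s|^{q-2}s$ with $q>2$. After rescaling, we may take $\mu=1$ on an interval of length $\mu^{1/q}$. The orbit $(1-u'^2)^{-1/2}-1+|u|^q/q=\mathcal E$ has half-period
\[
T(\mathcal E)=2(q\mathcal E)^{1/q}\int_0^1\Lambda\big(\mathcal E(1-t^q)\big)\,dt,\qquad\Lambda(y)=\frac{1+y}{\sqrt{y(2+y)}}.
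\]
Since $y\Lambda'/\Lambda=-1/((1+y)(2+y))$ is increasing, $T$ is a strictly convex function of $\log\mathcal E$. It diverges as $\mathcal E\to0$ and as $\mathcal E\to\infty$. Pairs of nontrivial solutions correspond to solutions of $nT(\mathcal E)=\mu^{1/q}$ with $n\ge1$ an integer. Hence there are at most $2\mu^{1/q}/\min T$ pairs.
\end{remark}

\begin{remark}
Three cases are not settled here: resonance together with supercritical growth in Theorem \ref{thA}; negative-energy Neumann solutions on nonconvex domains; and asymmetric leading terms, such as $2(s^+)^3-(s^-)^3$.
\end{remark}

The topological scheme behind Theorems \ref{thA} and \ref{thB} is that of perturbation from symmetry \cite{BB,Ra,St80}; see \cite{DL,LL} for small perturbations. In the absence of critical points, an odd map can be extended by one dimension at almost no cost in energy. If $h$ is close to a subcritical power, then \eqref{P} is, after scaling, formally a small perturbation of an odd semilinear problem of the kind treated in those papers. For critical and supercritical growth there is no compact limit problem, and we use three further ingredients.

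The first is a local Pohozaev argument, which lets us decrease the energy while controlling the functional at a second value of the parameter. It is inspired by Struwe's monotonicity trick \cite{St88} and by its use for entire Born--Infeld solutions in \cite{BIMM}. The second is a counting argument which bounds the minmax levels from below. It plays the role that the Cwikel--Lieb--Rozenblum inequality has in \cite{BL}. The third is a regularity result for small Neumann minimizers on arbitrary $C^2$ domains (Proposition \ref{small}), which we deduce by blow-up from the interior estimate of Bartnik and Simon \cite{BS}. In Theorem \ref{thC}, spheres in eigenspaces are replaced by a nonlinear family of test functions. The sign information comes from invariant neighborhoods of cones, in the spirit of \cite{LS}.

Section \ref{s2} contains the deformation and regularity tools. The three theorems are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

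\section{Preliminaries}\label{s2}

\subsection{Abstract setting}

Let $\cK$ be a compact convex subset of a Banach space, and let $E$ be a $C^1$ function on that space. We call $z\in\cK$ \emph{critical} for $E$ if $E'(z)[v-z]\ge0$ for all $v\in\cK$. All level sets are taken in $\cK$.

\begin{lemma}\label{def}
Let $E,\widehat E$ be of class $C^1$, let $a<b$ and $R\in\R$, and put
\[
Y=\{E\le b,\ \widehat E\le R+1\},\qquad O=\{z\in Y:E(z)>a,\ z\text{ is not critical for }E\}.
\]
Assume that no $z\in O$ with $\widehat E(z)\ge R$ is critical for a convex combination of $E$ and $\widehat E$. Then there is a continuous $\eta:Y\to Y$, equal to the identity outside $O$, with $a<E(\eta(z))<E(z)$ on $O$. If $E$ has no critical point in $Y\cap\{E>a\}$, then for each $\varepsilon>0$ some iterate of $\eta$ maps $Y$ into $\{E\le a+\varepsilon\}$.
\end{lemma}

\begin{proof}
The set $O$ is open in $Y$. For $z\in O$ there is $v\in\cK$ with $E'(z)[v-z]<0$. If $\widehat E(z)\ge R$, we can also require $\widehat E'(z)[v-z]<0$. Otherwise a line would separate the convex set $\{(E'(z)[v-z],\widehat E'(z)[v-z]):v\in\cK\}$ from the open negative quadrant, and $z$ would be critical for a convex combination. A partition of unity gives a continuous $v:O\to\cK$ such that
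\begin{equation}\label{field}
E'(z)[v(z)-z]<0\quad\text{on }O,
\end{equation}
and $\widehat E'(z)[v(z)-z]<0$ on $O\cap\{\widehat E\ge R\}$.

For small $\theta>0$, locally uniformly in $z\in O$, the point $z+\theta(v(z)-z)$ lies in $Y$ and $E$ takes there a value in $(a,E(z))$. A second partition of unity gives a continuous $\theta:O\to(0,1]$ such that this holds for all steps in $(0,\theta(z)]$. Multiply $\theta$ by $\min\{1,\operatorname{dist}(z,Y\setminus O)\}$ and set
\begin{equation}\label{eta}
\eta(z)=z+\theta(z)(v(z)-z)
\end{equation}
on $O$, and $\eta(z)=z$ elsewhere. For the last claim, note that $E-E\circ\eta$ has a positive lower bound on the compact set $Y\cap\{E\ge a+\varepsilon\}$.
\end{proof}

When no second functional is needed we take $\widehat E=0$ and $R=1$, so that $Y=\{E\le b\}$. Suppose in this case that $\cK$ and $E$ are invariant under a linear isometric involution $z\mapsto z^*$. Then $\eta$ can be made equivariant: replace $v(z)$ by $\frac12(v(z)+v(z^*)^*)$, and then $\theta(z)$ by $\min\{\theta(z),\theta(z^*)\}$. In fact, any continuous equivariant $v$ satisfying \eqref{field} may be used. The next lemma is a form of the Lusternik--Schnirelman count.

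\begin{lemma}\label{count}
Let $a'<a\le b$, and let $\eta$ be such an equivariant map for the levels $a'<b$. Let $W\subset Y$ be relatively open and symmetric, possibly empty, with $\eta(W)\subset W$. Suppose that the critical points in $\{a\le E\le b\}\setminus W$ form $n<\infty$ pairs $\{z,z^*\}$ with $z\ne z^*$. Then there are $l\ge1$ and a continuous $\pi:Y\to\R^n$, with $\pi(z^*)=-\pi(z)$, such that
\[
\pi(z)=0\quad\Longrightarrow\quad\eta^l(z)\in W\cup\{E<a\}.
\]
\end{lemma}

\begin{proof}
For $c\in[a,b]$, let $\pi_c(z)$ be a continuous linear functional of $z-z^*$ which is nonzero at the critical points of level $c$ outside $W$. Take $\pi_c=0$ if there are none. The compact set $\{\pi_c=0,\ E\le c\}\setminus W$ is mapped by $\eta$ into $\{E<c\}$. Hence there is $\varepsilon_c>0$ such that $\eta$ maps $Y\cap\{\pi_c=0,\ E\le c+\varepsilon_c\}$ into $W\cup\{E<c-\varepsilon_c\}$. By compactness of $[a,b]$, there are distinct $c_1,\dots,c_l$ with
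\[
c_1+\varepsilon_{c_1}\ge b,\qquad c_{i+1}+\varepsilon_{c_{i+1}}\ge c_i-\varepsilon_{c_i},\qquad c_l-\varepsilon_{c_l}\le a.
\]
At most $n$ of the functions $\pi_{c_i}\circ\eta^{i-1}$ are not identically zero. Use these as components of $\pi$, and let any remaining components be zero.
\end{proof}

\subsection{Variational framework}

Integrals are over $\Omega$ unless indicated otherwise. Let $\psi(y)=1-\sqrt{1-|y|^2}$ and $\Psi(u)=\int\psi(\nabla u)$, and write $\nu=(1-|\nabla u|^2)^{-1/2}$. Then
\begin{equation}\label{psi}
\tfrac12|\nabla u|^2\le\psi(\nabla u)\le|\nabla u|^2,\qquad2\psi(\nabla u)\le\nu|\nabla u|^2 .
\end{equation}
Let $K_\cB$ be the set of $u\in W^{1,\infty}(\Omega)$ with $|\nabla u|\le1$, and with $u=0$ on $\partial\Omega$ if $\cB=\cD$. For a number $L>0$, to be fixed in each proof, we put
\[
K=\{u\in K_\cB:\|u\|_\infty\le L\},\qquad\cK=\{z=(u,\xi)\in K\times\R:\Psi(u)\le\xi\le|\Omega|\}.
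\]
Passing to the epigraph is a device from \cite{DM}. Since $\Psi$ is convex and lower semicontinuous under uniform convergence, $\cK$ is a compact convex subset of $C(\overline\Omega)\times\R$. The involution is $(u,\xi)^*=(-u,\xi)$.

The function $(u,\xi)\mapsto\xi-\int F(x,u)$ is $C^1$. A point is critical for it exactly when $\xi=\Psi(u)$ and $u$ minimizes $v\mapsto\Psi(v)-\int f(x,u)v$ on $K$. The critical value is then $I(u)$. If $\|u\|_\infty<L$, convexity shows that $u$ is a minimizer on all of $K_\cB$. Such minimizers are covered by the following known result. See \cite{BS}, \cite[Section 2]{COOR} and \cite{BJM} for $\cB=\cD$, and \cite[Theorem 1.1]{Ma} for $\cB=\cN$; the case $N=1$ is elementary.

\begin{proposition}\label{known}
Assume $(H_\cB)$ and let $g\in L^\infty(\Omega)$. Any minimizer $u$ of $\Psi(v)-\int gv$ on $K_\cB$ is a solution of $-\cM u=g$, $\cB u=0$. If $\cB=\cD$, the minimizer exists, is unique, and is bounded in each $W^{2,s}(\Omega)$, $s<\infty$, in terms of $\|g\|_\infty$. If moreover $0\le g\not\equiv0$, it lies in the interior of the positive cone of $\{v\in C^1(\overline\Omega):v|_{\partial\Omega}=0\}$.
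\end{proposition}

On nonconvex domains we use the following substitute. Note that $g$ need not be small.

\begin{proposition}\label{small}
Let $\Omega$ be any bounded $C^2$ domain. For every $M>0$ there is $r_0>0$ with the following property. If $0<r\le r_0$, $\|g\|_\infty\le M/r$, and $u$ is a minimizer of $\Psi(v)-\int gv$ on $K_\cN$ with $\|u\|_\infty\le Mr$, then $u$ is a solution of $-\cM u=g$, $\cN u=0$.
\end{proposition}

\begin{proof}
We may assume $N\ge2$. Put $\Lambda=2M$.

\emph{Step 1.} We claim that there is $\theta=\theta(N,\Lambda)>0$ such that, whenever $\|G\|_{L^\infty(\R^N)}\le\Lambda$, the equation $-\cM v+v=G$ has a weak solution on $\R^N$ with $|v|\le\Lambda$ and $|\nabla v|\le1-2\theta$.

We use \cite[Lemma 2.1]{BS}, which states the following. Let $v$ be smooth on a domain $U$, with $|\nabla v|<1$ and $|\cM v|\le2\Lambda$. Put $\omega=\sqrt{1-|\nabla v|^2}$ and $U_\varrho=\{y\in U:|y-y_0|^2-(v(y)-v(y_0))^2<\varrho^2\}$. If $U_{2\varrho}\Subset U$, then
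\[
\int_{U_\varrho}\big(\omega^{\alpha+1}+|D^2v|^2\big)\le C(N,\Lambda,\varrho)\,\omega(y_0)^\alpha,\qquad\alpha=\alpha(N)>0.
\]
Suppose that $U=B_{6\Lambda}(y_0)$ and $|v|\le\Lambda$, and take $\varrho=2\Lambda$. Then $B_{2\Lambda}(y_0)\subset U_\varrho$ and $U_{2\varrho}\subset B_{5\Lambda}(y_0)$. If $\omega(y_0)\to0$ along a sequence of such functions, a subsequence converges on $B_{2\Lambda}(y_0)$ to an affine function of slope one. This contradicts $|v|\le\Lambda$. Thus $|\nabla v(y_0)|\le1-2\theta$ for some $\theta(N,\Lambda)>0$.

Now take smooth $G_n\to G$ a.e., with $|G_n|\le\Lambda$. Minimization and Proposition \ref{known} give Dirichlet solutions of $-\cM v_n+v_n=G_n$ on $B_n(0)$. They are smooth in the interior, and $|v_n|\le\Lambda$ by the maximum principle. Hence $|\nabla v_n|\le1-2\theta$ on $B_{n-6\Lambda}(0)$. Interior $C^{1,\beta}$ estimates allow us to pass to the limit, which proves the claim.

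\emph{Step 2.} On $D=\Omega/r$ put $\tilde u(y)=u(ry)/r$ and $G(y)=rg(ry)+\tilde u(y)$. Then $|G|\le\Lambda$, and $\tilde u$ is the unique minimizer of
\begin{equation}\label{conv}
\int_D\big(\psi(\nabla v)+\tfrac12v^2-Gv\big)\qquad\text{among functions with }|\nabla v|\le1 .
\end{equation}
Let $\tilde\psi\in C^2(\R^N)$ be radial and uniformly convex, with bounded Hessian, and equal to $\psi$ on $\{|y|\le1-\theta\}$. Let $v\in H^1(D)$ solve
\begin{equation}\label{trunc}
-\dv\nabla\tilde\psi(\nabla v)+v=G
\end{equation}
with zero conormal derivative. Then $|v|\le\Lambda$. The boundaries $\partial D$ are uniformly $C^2$ for $r\le1$. So the local estimates for uniformly elliptic conormal problems \cite{Li} bound $v$ in $C^{1,\beta}$ on balls of a fixed radius, up to the boundary, independently of $r$.

We claim that $|\nabla v|\le1-\theta$ if $r$ is small. Otherwise there are $r_n\to0$, corresponding $D_n,G_n,v_n$, and points where $|\nabla v_n|>1-\theta$. Translate these points to the origin. Along a subsequence, $D_n$ converges locally to $\R^N$ or to a half-space, $G_n$ converges weakly-$*$, and $v_n$ converges locally in $C^1$ up to the boundary. In the half-space case we reflect evenly, which is allowed because $\tilde\psi$ is radial. We obtain a bounded Lipschitz solution $v_\infty$ of \eqref{trunc} on $\R^N$, with right-hand side bounded by $\Lambda$, such that $|\nabla v_\infty(0)|\ge1-\theta$.

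Bounded Lipschitz solutions of \eqref{trunc} on $\R^N$ are unique: subtract the equations for $v_1$ and $v_2$ and test with $(v_1-v_2)\exp(-\varepsilon|y|)$, for small $\varepsilon$. The solution from Step 1 also solves \eqref{trunc}, so it equals $v_\infty$. This gives $|\nabla v_\infty|\le1-2\theta$, a contradiction.

For small $r$, therefore, $v$ is a strictly spacelike Neumann solution of $-\cM v+v=G$. By convexity it minimizes \eqref{conv}, and so $v=\tilde u$.
\end{proof}

We shall use two standard consequences of the regularity of $\partial\Omega$. First, the elements of $K_\cB$ are uniformly Lipschitz, and hence
\begin{equation}\label{meas}
\big|\{|u|\ge\tfrac12\|u\|_\infty\}\big|\ge c\|u\|_\infty^N\qquad\text{for }u\in K_\cB,\ \|u\|_\infty\le1.
\end{equation}
Second, for each $\ell\in(0,1]$ the domain is covered by a family $\cQ(\ell)$ of at most $C\ell^{-N}$ \emph{cells} $Q\subset\Omega$ with bounded overlap. Each cell has diameter at most $C\ell$ and measure at least $c\ell^N$, and satisfies
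\begin{equation}\label{poinc}
\int_Q|v-v_Q|^2\le C\ell^2\int_Q|\nabla v|^2,
\end{equation}
where $v_Q$ is the mean of $v$ on $Q$. It suffices to take images of cubes under finitely many bi-Lipschitz charts.

\section{Proof of Theorem \ref{thA}}\label{s3}

We take $L=\delta$. Constants never depend on $\mu$. Dependence on the parameters $R$ and $T$ below is shown by a subscript.

Fix $x_0\in\Omega$ and put $H_0(s)=H(x_0,|s|)$. By $(h_4)$ and $(h_5)$, for $\theta\ge1$ and $\theta|s|\le\delta$,
\begin{equation}\label{hom}
C^{-1}H_0(s)\le H(x,s)\le CH_0(s),\qquad\theta^pH_0(s)\le H_0(\theta s)\le\theta^qH_0(s).
\end{equation}
The function $V(s)=\mu H_0(s)/s^2$, with $V(0)=0$, is continuous and increasing in $|s|$. For large $\mu$ we define two amplitudes $0<s_0<r<\delta$ and an energy unit $e$ by
\[
V(s_0)=1,\qquad\mu H_0(r)=1,\qquad e=\min_{s_0\le s\le r}s^2V(s)^{1-N/2}.
\]
Then $r\le C\mu^{-1/q}$ and $e\le\min\{s_0^2,r^N\}$. If $(N-2)q\le2N$, then $e=s_0^2$ by \eqref{hom}. For example, $H=|s|^p$ gives $e=\min\{\mu^{-2/(p-2)},\mu^{-N/p}\}$.

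Let $m=2N/(N-2)$ if $N\ge3$, and $m=q$ if $N\le2$. The definition of $e$ in the first case, and \eqref{hom} in the second, give
\begin{equation}\label{V1}
V(s)\le1+(|s|/\sqrt e)^{m-2}\qquad\text{for }|s|\le r.
\end{equation}
Distinguishing $|s|\le s_0$ from $|s|>s_0$, we also get
\begin{equation}\label{V2}
s^2\le s_0^2+\mu H_0(s),\qquad V(s)\le1+\mu H_0(s)/s_0^2\qquad\text{for }|s|\le\delta.
\end{equation}
For $z=(u,\xi)\in\cK$ set
\[
\Phi(z)=\frac1e\int F(x,u),\qquad E_t(z)=\frac\xi e-t\Phi(z),\qquad S(z)=\frac1e\Big(\xi+\mu\int H_0(u)\Big),
\]
and $E=E_1$. Note that $\Phi\ge0$ and $S(z^*)=S(z)$. The sets
\[
\cA_R=\{z\in\cK:\xi\le Re,\ \Phi(z)\le R\}
\]
are star-shaped with respect to $0$, and $S\le CR$ on $\cA_R$. We write $\bar u$ for the mean of $u$ on $\Omega$.

\begin{lemma}\label{basic}
If $S(z)\le R$ and $w=(u-\bar u)/\sqrt e$, then
\[
\|u\|_\infty\le C_Rr,\qquad\|w\|_{H^1}\le C_R,\qquad V(u)\le C_R(1+|w|^{m-2}).
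\]
If moreover $z$ is critical for $E_t$ with $t\in[\frac12,1]$, and $\mu$ is large depending on $R$, then $u$ is a solution of $-\cM u=tf(x,u)$, $\cB u=0$.
\end{lemma}

\begin{proof}
If $\|u\|_\infty\ge2r$, then \eqref{meas} gives $c\|u\|_\infty^N\le\mu\int H_0(u)\le Rr^N$. This proves the first bound. The second follows from \eqref{psi} and the Poincar\'e inequality. By \eqref{V2}, $|\bar u|\le C_Rs_0$, so $V(u)\le C_R$ wherever $|u|\le2|\bar u|$. Elsewhere $|u|\le2\sqrt e|w|$, and the third bound follows from \eqref{V1}, \eqref{hom} and the first one.

Finally, $|f(x,u)|\le(\lambda+CV(u))|u|\le C_R/r$, and $r\to0$ as $\mu\to\infty$. So $\|u\|_\infty<\delta$ for large $\mu$. We conclude by Proposition \ref{known} if $\cB=\cD$, and by Proposition \ref{small} if $\cB=\cN$.
\end{proof}

In the next lemma it is essential that $C_0$ does not depend on $R$.

\begin{lemma}\label{apriori}
There are $C_0>0$ and $t_0\in[\frac12,1)$ with the following property. For every $R$, if $\mu$ is large depending on $R$, $t\in[t_0,1]$, and $z\in\cA_R$ is critical for $E_t$, then
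\[
\Phi(z)\le C_0\big(E_t(z)+1\big).
\]
\end{lemma}

\begin{proof}
If $\lambda>0$ and $(N-2)q>2N$, choose $t_0$ so that $[t_0\lambda,\lambda]$ contains no eigenvalue. Otherwise let $t_0=\frac12$. Consider $\mu_n\to\infty$, $t_n\to t$ in $[t_0,1]$, and corresponding critical points $z_n\in\cA_R$. We pass to subsequences freely, and put $E_\infty=\lim E_{t_n}(z_n)$. It suffices to show that
\begin{equation}\label{goal}
E_\infty\ge0,\qquad\lim\Phi(z_n)\le C(E_\infty+1),
\end{equation}
with $C$ independent of $R$ and of the sequence. The lemma then follows by contradiction, with $C_0=2C$.

Write $u_n=\sqrt{e_n}\,(c_n+w_n)$ as follows. If $\bar u_n/\sqrt{e_n}$ is bounded, let $c_n=0$. Otherwise let $c_n=\bar u_n/\sqrt{e_n}$ and assume $|c_n|\to\infty$. The second case can occur only if $\cB=\cN$ and $\lambda=0$. In both cases $w_n\to w$ weakly in $H^1$, strongly in $L^s$ for $s<m$, and a.e. Put $b_n=t_n\mu_nh(x,u_n)/u_n$, with $b_n=0$ where $u_n=0$. By $(h_4)$ and Lemma \ref{basic},
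\begin{equation}\label{bn}
0\le b_n\le CV(u_n)\le C_R(1+|w_n|^{m-2}),\qquad-\dv(\nu_n\nabla w_n)=(t_n\lambda+b_n)w_n+b_nc_n .
\end{equation}
In particular $b_n\rightharpoonup b$ in $L^{m/(m-2)}$, and $\int b_nw_n^2\le C_R$.

\emph{Step 1: $c_n^2\int b_n\to0$.} We may assume $|c_n|\to\infty$. Integrating the equation gives $c_n\int b_n=-\int b_nw_n$. Let $U_n=\{|w_n|>|c_n|/2\}$, so that $|U_n|\to0$. Absorbing the integral over $\Omega\setminus U_n$, we get
\[
c_n^2\int b_n\le2|c_n|\int_{U_n}b_n|w_n|.
\]
Fix $A>1$. The set $\{|w_n|>A|c_n|\}$ contributes at most $C_R/A$ to the right-hand side. On the rest of $U_n$ we have $b_n\le C_AV(\bar u_n)$, so it contributes at most $C_Ac_n^2V(\bar u_n)|U_n|$. Since $|u_n|\ge|\bar u_n|/2$ outside $U_n$, we have $c_n^2V(\bar u_n)=\mu_nH_0(\bar u_n)/e_n\le C_R$. Let $n\to\infty$ and then $A\to\infty$.

\emph{Step 2: the limit equation.} Testing with $u_n$ gives $\int\nu_n|\nabla u_n|^2\le qRe_n$. Since $(\nu_n-1)|\nabla u_n|\le\nu_n|\nabla u_n|^2$, it follows that $\int(\nu_n-1)|\nabla w_n|\le qR\sqrt{e_n}\to0$. We can now pass to the limit in \eqref{bn} against Lipschitz test functions, using Step 1 and the strong convergence of $w_n$ in $L^{m/2}$. Thus $-\Delta w=(t\lambda+b)w$ weakly, with $\cB w=0$. As $bw\in L^{m/(m-1)}$, we may test with $w$:
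\begin{equation}\label{neh}
\int|\nabla w|^2-t\lambda\int w^2=\int bw^2 .
\end{equation}

\emph{Step 3: concentration.} Let $\fm$, $\fh$ and $\mathfrak T$ be the weak limits, as measures on $\overline\Omega$, of
\[
\psi(\nabla u_n)/e_n,\qquad\fh_n:=t_n\mu_nH(x,u_n)/e_n,\qquad\nu_n\nabla u_n\otimes\nabla u_n/e_n .
\]
By \eqref{psi}, $\fm\ge\frac12|\nabla w|^2dx$ and $\operatorname{tr}\mathfrak T\ge2\fm$. For every $\varepsilon>0$, $(h_4)$ gives
\[
p\,\fh_n\le b_n(c_n+w_n)^2\le(1+\varepsilon)b_nw^2+C_\varepsilon b_nc_n^2+C_\varepsilon b_n(w_n-w)^2,
\]
and \eqref{bn} gives
\[
b_n(w_n-w)^2\le C_R(1+|w|^{m-2})(w_n-w)^2+C_R|w_n-w|^m .
\]
The first term on the last right-hand side tends to zero in $L^1$, because $(w_n-w)^2\rightharpoonup0$ in $L^{m/2}$. The second tends to zero in $L^1$ if $N\le2$. If $N\ge3$, it tends to a purely atomic measure by \cite[Lemma I.1]{Lions}, applied after extension to $\R^N$. Hence there is an at most countable set $Z\subset\overline\Omega$ such that
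\begin{equation}\label{diffuse}
p\,\fh(\overline\Omega\setminus Z)\le\int bw^2 .
\end{equation}

To treat the atoms, let $X\in C^1(\overline\Omega;\R^N)$ be tangent to $\partial\Omega$. Since $\|\nabla u_n\|_\infty<1$, the composition of $u_n$ with the flow of $X$ stays in $K_\cB$ for small times. Differentiating $\Psi(v)-t_n\int f(x,u_n)v$ along this curve gives
\begin{equation}\label{poh}
\int\big(\psi(\nabla u_n)-t_nF(x,u_n)\big)\dv X-\int\nu_n\nabla u_n\cdot DX\,\nabla u_n=t_n\int\nabla_xF(x,u_n)\cdot X .
\end{equation}
By $(h_4)$, the right-hand side has modulus at most $CRe_n\|X\|_\infty$.

Let $x_*\in\overline\Omega$. If $x_*\in\Omega$, put $X_*(x)=x-x_*$. If $x_*\in\partial\Omega$, let $d$ be the signed distance to $\partial\Omega$ and put, near $x_*$,
\[
X_*(x)=x-x_*+\big(d(x)-(x-x_*)\cdot\nabla d(x)\big)\nabla d(x).
\]
This field is $C^1$ and tangent to $\partial\Omega$. In both cases $X_*(x_*)=0$ and $DX_*(x_*)=\mathrm{Id}$. In \eqref{poh} take $X=\chi((x-x_*)/\rho)X_*$, where $\chi$ is a cutoff equal to $1$ near $0$. Divide by $e_n$, let $n\to\infty$, and then let $\rho\to0$. The matrices $DX$ are uniformly bounded and converge pointwise to $\mathbf 1_{\{x_*\}}\mathrm{Id}$. Therefore
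\[
N(\fm-\fh)(\{x_*\})=\operatorname{tr}\mathfrak T(\{x_*\})\ge2\fm(\{x_*\}).
\]
It follows that $(\fm-\fh)(Z)\ge\frac2N\fm(Z)\ge\frac2N\fh(Z)$. With \eqref{neh} and \eqref{diffuse}, this gives
\[
E_\infty=\fm(\overline\Omega)-\frac{t\lambda}2\int w^2-\fh(\overline\Omega)\ge\Big(\frac12-\frac1p\Big)\int bw^2+\frac2N\fh(Z).
\]
Using \eqref{diffuse} again, we conclude that
\begin{equation}\label{hb}
\fh(\overline\Omega)+\int bw^2\le CE_\infty .
\end{equation}

\emph{Step 4: the linear term.} We have $\lim\Phi(z_n)=\frac\lambda2\int w^2+\fh(\overline\Omega)/t$. It remains to show that $\int w^2\le C(E_\infty+1)$ when $\lambda>0$, in which case $c_n=0$. Let $\Theta_n$ be the value of $s_0^2/e$ at $\mu=\mu_n$. By \eqref{V2},
\[
\int w_n^2\le\Theta_n|\Omega|+C\int\fh_n,\qquad\int b_n\le C\Big(1+\Theta_n^{-1}\int\fh_n\Big).
\]
If $\Theta_n\le\max\{1,\int\fh_n\}$ for infinitely many $n$, the first inequality and \eqref{hb} suffice. Otherwise $\int b\le C$ and $(N-2)q>2N$, so $|\lambda_i^\cB-t\lambda|\ge c>0$ for all $i$. Let $\hat w_i$ be the coefficients of $w$ in an orthonormal basis of eigenfunctions $\varphi_i$. Then $(\lambda_i^\cB-t\lambda)\hat w_i=\int bw\varphi_i$. The eigenfunctions are bounded, so the Cauchy--Schwarz inequality gives $\hat w_i^2\le C\int bw^2$ for the finitely many $i$ with $\lambda_i^\cB<\lambda$. By \eqref{neh}, $\sum_i(\lambda_i^\cB-t\lambda)\hat w_i^2=\int bw^2$, which controls the remaining coefficients. Thus $\int w^2\le C\int bw^2\le CE_\infty$, and \eqref{goal} is proved.
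\end{proof}

The next two lemmas provide the minmax geometry. We write $\mathbb B^J$ for the closed unit ball of $\R^J$, and call $\gamma$ equivariant if $\gamma(-y)=\gamma(y)^*$.

\begin{lemma}\label{upper}
For all $J\ge1$ and $T>0$ there is $R_0$ such that, for large $\mu$, there is a continuous equivariant $\gamma_*:\Sp^{J-1}\to\cA_{R_0}$ with $E\circ\gamma_*\le0$ and $S\circ\gamma_*>4T$.
\end{lemma}

\begin{proof}
Let $s_*\in[s_0,r]$ realize $e$, and put $\ell=V(s_*)^{-1/2}$. Then $s_*\le\ell\le1$ and $\mu H_0(s_*)\ell^N=e$. Fix $\rho_0\le1$ with $B_{\rho_0}(x_0)\subset\Omega$. For $A\ge1$ put $a=As_*$ and $\rho=\min\{\rho_0,A\ell\}$, so that $\rho_0\ell\le\rho\le A\ell$. For $\mu$ large depending on $A$, we have $a\le\min\{\delta,\rho\}$.

Identify $\Sp^{J-1}$ with the sphere $\|\nabla\varphi\|_\infty=1$ of a $J$-dimensional subspace of $C_c^\infty(B_1)$. The functions $u_\varphi=a\varphi((x-x_0)/\rho)$ belong to $K$. Let $P=\mu H_0(a)\rho^N$. By \eqref{hom} we have $A^p\rho_0^Ne\le P\le A^{q+N}e$, $V(a)\ge1$ and $V(a)\rho^2\ge A^{p-2}\rho_0^2$. Hence, with constants depending on $J$ but not on $A$,
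\[
\mu\int H_0(u_\varphi)\ge cP,\qquad cP\le\int F(x,u_\varphi)\le CP,\qquad\Psi(u_\varphi)\le Ca^2\rho^{N-2}\le CA^{2-p}P.
\]
Fix $A$ large and set $\gamma_*(\varphi)=(u_\varphi,\Psi(u_\varphi))$.
\end{proof}

\begin{lemma}\label{lower}
For every $T>0$ there is $J$ such that the following holds for large $\mu$. If $\gamma:\mathbb B^J\to\cK$ is continuous and equivariant, $\gamma(0)=0$, and $S\circ\gamma>4T$ on $\Sp^{J-1}$, then $\max E\circ\gamma\ge T$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{S=4T\}$. By Lemma \ref{basic}, $\|u\|_\infty\le C_Tr$ on $\Sigma$. We use the finitely many amplitudes $s_i=2^is_0\le C_Tr$, $i\ge0$; for large $\mu$ they satisfy $4s_i\le\delta$. For $\varepsilon\in(0,1)$, to be fixed independently of $\mu$, put
\[
\ell_i=\varepsilon V(s_i)^{-1/2},\qquad u^{(i)}=\sgn(u)\min\{(|u|-s_i)^+,s_i\}.
\]
For $Q\in\cQ(\ell_i)$ define the odd continuous function
\[
y_{i,Q}(u)=\sgn\big(u^{(i)}_Q\big)\big(|u^{(i)}_Q|-s_i/2\big)^+ .
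\]

We first show that few of these numbers are nonzero. If $y_{i,Q}(u)\neq0$, then $|u|>s_i$ on at least half of $Q$. Also $V(s_{i+1})\ge2^{p-2}V(s_i)$. So on $\Sigma$ the number of nonzero $y_{i,Q}(u)$ is at most
\[
C\sum_i\ell_i^{-N}\big|\{|u|>s_i\}\big|\le C\varepsilon^{-N}\int V(u)^{N/2}\le C_T\varepsilon^{-N}\int\big(1+|w|^{(m-2)N/2}\big)\le n_0,
\]
where $n_0$ is an integer independent of $\mu$. Here we used Lemma \ref{basic} and the Sobolev inequality; note that $(m-2)N/2=m$ if $N\ge3$.

List the $y_{i,Q}$ as $y_1,y_2,\dots$, and consider the odd equations
\begin{equation}\label{eqs}
\sum_ll^ny_l(u)=0\quad(0\le n<n_0),\qquad u_Q=0\quad(Q\in\cQ(\varepsilon)).
\end{equation}
Let $J$ exceed their number. By the Borsuk--Ulam theorem on the boundary of the symmetric neighborhood $\{S\circ\gamma<4T\}$ of $0$, some $z=(u,\xi)\in\Sigma\cap\gamma(\mathbb B^J)$ satisfies \eqref{eqs}. Vandermonde matrices are invertible, and at most $n_0$ of the $y_l(u)$ are nonzero. So they all vanish.

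It follows that $|u^{(i)}-u^{(i)}_Q|\ge s_i/2$ on $Q\cap\{|u|\ge2s_i\}$. By \eqref{poinc},
\[
s_i^2\,\big|\{|u|\ge2s_i\}\big|\le C\ell_i^2\int_{\{s_i<|u|<2s_i\}}|\nabla u|^2 .
\]
Moreover $\int u^2\le C\varepsilon^2\int|\nabla u|^2$, by \eqref{eqs} and \eqref{poinc}. Therefore
\[
\mu\int H_0(u)\le C\int_{\{|u|<2s_0\}}u^2+C\sum_iV(s_i)s_i^2\,\big|\{|u|\ge2s_i\}\big|\le C\varepsilon^2\int|\nabla u|^2\le2C\varepsilon^2\xi .
\]
The same bound holds for $\int F(x,u)$. Fix $\varepsilon$ so that both quantities are at most $\xi/2$. Then $4T=S(z)\le2\xi/e$, and $E(z)\ge\xi/(2e)\ge T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Fix $T>0$. Take $J$ from Lemma \ref{lower}, and then $\gamma_*$ and $R_0\ge T+2$ from Lemma \ref{upper}, both applied with $T+2$ in place of $T$. Put
\[
\kappa=\min\Big\{1-t_0,\frac1{2C_0}\Big\},\qquad\widehat E=E_{1-\kappa}=E+\kappa\Phi,\qquad R_{i+1}=2\Big(R_i+\frac{2R_i+3}\kappa\Big).
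\]
The numbers $J$ and $R_i$ do not depend on $\mu$. By $(h_5)$ and Lemma \ref{basic}, for large $\mu$,
\begin{equation}\label{almost}
|\Phi(z^*)-\Phi(z)|\le\frac1{2J}\qquad\text{on }\cA_{R_J}.
\end{equation}
We claim that, for all large $\mu$, $E$ has a critical point in $\cA_{R_J}\cap\{E>T\}$.

Suppose not. We construct continuous equivariant maps $\gamma_i:\mathbb B^i\to\cA_{R_i}$, for $0\le i\le J$, such that
\[
\gamma_i(0)=0,\qquad\gamma_i=\gamma_*\text{ on }\Sp^{i-1},\qquad E\circ\gamma_i\le a_i:=T+i/J .
\]
The map $\gamma_J$ will contradict Lemma \ref{lower}. The case $i=0$ is trivial.

Given $\gamma_i$ with $i<J$, define a map on the boundary of the upper half of $\mathbb B^{i+1}$, equal to $\gamma_i$ on the flat part and to $\gamma_*$ on the hemisphere. Since $\cA_{R_i}$ is star-shaped, it extends to a map $\tilde\gamma$ from the half-ball into $\cA_{R_i}$. Note that
\[
\cA_{R_i}\subset Y:=\{E\le R_i,\ \widehat E\le2R_i+3\},\qquad Y\cap\{E>a_i\}\subset\cA_{R_{i+1}/2}.
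\]
In particular, $E$ has no critical point in $Y\cap\{E>a_i\}$. Suppose that a point $z$ of this set, with $\widehat E(z)\ge2R_i+2$, were critical for a convex combination $E_t$ of $E$ and $\widehat E$. Then $\kappa\Phi(z)\ge R_i+2$. On the other hand, Lemma \ref{apriori} gives $\kappa\Phi(z)\le\frac12(R_i+\kappa\Phi(z)+1)$, that is, $\kappa\Phi(z)\le R_i+1$. This is impossible.

So Lemma \ref{def} applies with $a=a_i$, $b=R_i$ and $R=2R_i+2$. Composing $\tilde\gamma$ with an iterate of $\eta$, we obtain a map with the same boundary values on which $E\le a_i+1/(2J)$. Each of its values is either a value of $\tilde\gamma$ or a point of $Y\cap\{E>a_i\}$, and so lies in $\cA_{R_{i+1}/2}$. Extend this map equivariantly to $\mathbb B^{i+1}$. By \eqref{almost}, the extension has the properties required of $\gamma_{i+1}$. This proves the claim.

By Lemma \ref{basic}, the critical point gives a solution of \eqref{P} with
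\[
Te<I(u)\le R_Je,\qquad\|u\|_\infty\le C_T\mu^{-1/q}.
\]
Apply this $j$ times, each time taking as the new $T$ the previous $R_J$. For large $\mu$ we obtain $j$ solutions with distinct positive energies. If $\cB=\cN$, then $\int f(x,u)=0$, while $sf(x,s)>0$ for $0<|s|\le\delta$. Hence $u$ changes sign.
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{s4}

In case (a), put $L=1$, $\Lambda=\lambda$, $G(u)=\frac12\int u^2$ and $p=q=2$, and choose any $\sigma>N(N+q)/p$. In case (b), put $L=\delta$, $\Lambda=\mu$ and $G(u)=\int H(x,u)$. In both cases
\begin{equation}\label{unif}
E_\Lambda(z):=\frac1\Lambda\Big(\xi-\int F(x,u)\Big)\longrightarrow-G(u)\qquad\text{uniformly on }\cK\text{ as }\Lambda\to\infty.
\end{equation}
Let $\vartheta=\sigma/(N+q)$, so that $\vartheta>N/p$. By \eqref{meas} and the hypotheses, for $u\in K$,
\begin{equation}\label{G}
c\|u\|_\infty^{N+q}\le G(u)\le C\|u\|_\infty^p,\qquad G(u)\le G(-u)+CG(-u)^{1+\vartheta}.
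\end{equation}
For $i\ge1$ define
\[
a_i=\sup\Big\{\min_{\Sp^i}G\circ\gamma\ :\ \gamma:\Sp^i\to K\text{ is odd and continuous}\Big\}.
\]
These numbers are positive and nonincreasing. Choose $i$ points forming a $Ci^{-1/N}$-net of $\Omega$. By the Borsuk--Ulam theorem, every admissible $\gamma$ takes a value that vanishes at all of them. Hence
\begin{equation}\label{decay}
a_i\le Ci^{-p/N}.
\end{equation}

We claim that for every $A>0$ there is $A'\in(0,A)$ such that $E_\Lambda$ has a critical value in $(-A,-A']$ for all large $\Lambda$. Otherwise there are $\Lambda_n\to\infty$ such that $E_{\Lambda_n}$ has no critical value in $(-A,-1/n]$. Fix $i$ with $a_i<A$, a number $\varepsilon\in(0,a_i/4)$, and an odd continuous $\gamma:\Sp^i\to K$ with $G\circ\gamma\ge a_i-\varepsilon$.

Choose $\varphi\in K$ with $\|\nabla\varphi\|_\infty=1$ and $\|\varphi\|_\infty$ so small that $G(-t\varphi)<a_i-\varepsilon$ for $0\le t\le1$. For $t>1$ we have $-t\varphi\notin K$. So no segment from a value of $\gamma$ to $\varphi$ contains $0$. Along these segments, $\gamma$ extends to the upper hemisphere of $\Sp^{i+1}$, and $G$ has a positive minimum on the extension.

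Lift the extension to $\cK$ by setting $\xi=|\Omega|$. By \eqref{unif}, for large $n$ we have $E_{\Lambda_n}\le-1/n$ on the lift, and $E_{\Lambda_n}\le-a_i+2\varepsilon$ on its equator. Apply Lemma \ref{def} with $a=-a_i+2\varepsilon$ and $b=-1/n$. We obtain an extension of $\gamma$ on which $E_{\Lambda_n}\le-a_i+3\varepsilon$, and hence $G\ge a_i-4\varepsilon$ if $n$ is large. Extend it oddly to $\Sp^{i+1}$, use \eqref{G}, and let $\varepsilon\to0$. The result is
\[
a_i\le a_{i+1}+Ca_{i+1}^{1+\vartheta}\qquad\text{for all large }i.
\]
Thus $a_{i+1}^{-\vartheta}\le a_i^{-\vartheta}(1+Ca_{i+1}^\vartheta)^\vartheta\le a_i^{-\vartheta}+C'$, and so $a_i\ge ci^{-1/\vartheta}$. This contradicts \eqref{decay} and proves the claim.

Apply the claim $j$ times, starting from a small $A$ and replacing $A$ by $A'$ each time. For large $\Lambda$ we get $j$ distinct critical values in $(-A,0)$. By \eqref{unif}, the corresponding critical points satisfy $G(u)\le2A$. By \eqref{G}, $\|u\|_\infty<L$ if $A$ was chosen small enough. They are solutions by Proposition \ref{known}. \qed

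\section{Proof of Theorem \ref{thC}}\label{s5}

Let $d=\operatorname{diam}\Omega$, $L=2d$ and $E(z)=\xi-\int F(x,u)$. This function is invariant under the involution. Either hypothesis of the theorem excludes $\lambda=\mu=0$, so $sf(x,s)>0$ for $s\neq0$.

If $\cB=\cD$, then $\|u\|_\infty<L$ on $K$, and all critical points give solutions. Let $\cB=\cN$, and suppose that a critical point has $\max u=L$. Then $u\ge d$, because $\Omega$ is convex. Comparison with the constant $L$ gives $\Psi(u)+\int f(x,u)(L-u)\le0$, so $u\equiv L$. Thus all critical points give solutions except the single pair $(\pm L,0)$, at which $E<0$.

Put $J=j$ if $\cB=\cD$, and $J=j+1$ if $\cB=\cN$.

\emph{Step 1: a continuous equivariant map $\gamma:\Sp^{J-1}\to\{E<0\}$.} If $\lambda>\lambda_j^\cB$, we argue as in \cite{BZ}. On the span of the first $J$ eigenfunctions, $I(u)\le\frac12(\lambda_j^\cB-\lambda+o(1))\int u^2$ as $u\to0$. So we may take $u\mapsto(u,\Psi(u))$ on a small sphere.

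Assume now \eqref{balls}. Identify $\Sp^j$ with the unit sphere in the space of real polynomials $P$ of degree at most $j$. Each $P\in\Sp^j$ is nonzero at $j+1$ or more of the points $1,\dots,2j+1$. By compactness there is $A>0$ such that every $P\in\Sp^j$ satisfies $A|P(i)|\ge1$ at $j+1$ or more of these points. Let $\tau(s)=\max\{-1,\min\{s,1\}\}$ and
\[
u_P(x)=\sum_{i=1}^{2j+1}\tau\big(AP(i)\big)\,(2\rho-|x-x_i|)^+ .
\]
Then $u_P\in K$, and $|u_P|\ge\rho$ on at least $j+1$ of the balls $B_\rho(x_i)$. Since $F(x,s)$ is even and increasing in $|s|$,
\[
I(u_P)\le(2j+1)2^N|B_\rho|-(j+1)2^{N+1}|B_\rho|<0 .
\]
We take $\gamma(P)=(u_P,\Psi(u_P))$, restricted to $\Sp^{J-1}\subset\Sp^j$.

\emph{Step 2: invariant sets for $\cB=\cD$.} Consider levels $a'<b$ with $b<0$ or $a'>0$, and let $Y=\{E\le b\}$. We show that the equivariant map $\eta$ can be chosen so that, for all small $\beta>0$, it preserves
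\[
W_\beta=\{z\in Y:\min\{\|u^+\|_\infty,\|u^-\|_\infty\}<\beta\}.
\]
Let $\mathcal P u$ be the Dirichlet solution of $-\cM v=f(x,u)$. By the uniqueness and the bounds in Proposition \ref{known}, $\mathcal P:K\to C^1(\overline\Omega)$ is odd and continuous. The point $v_0(z)=(\mathcal Pu,\Psi(\mathcal Pu))$ minimizes $E'(z)$ on $\cK$, so $v_0$ satisfies \eqref{field}.

If $b<0$, then $\|u\|_\infty$ is bounded away from zero on $Y$. If $a'>0$, then $E'(z)[tv_0(z)-z]\le-a'/2$ for all $t\in[0,1]$, provided that $E(z)\ge a'$ and $\|u\|_\infty$ is small. In both cases \eqref{field} still holds for $v(z)=\zeta(\|u\|_\infty)v_0(z)$, where $\zeta$ is a suitable continuous cutoff with values in $[0,1]$ that vanishes near $0$.

By compactness and the last statement of Proposition \ref{known}, for small $\beta$ the condition $\|u^\mp\|_\infty<\beta$ implies $\pm\zeta(\|u\|_\infty)\mathcal Pu\ge0$. Formula \eqref{eta} now gives $\eta(W_\beta)\subset W_\beta$.

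In the remaining steps, $n$ is the number of pairs in Lemma \ref{count}. If it is infinite, there is nothing to prove. When $W=W_\beta$, all the pairs counted change sign.

\emph{Step 3: negative energy.} Apply Lemma \ref{count} with $a=\min_\cK E$, $a'=a-1$ and $b=\max E\circ\gamma<0$. If $W=\emptyset$, the odd map $\pi\circ\gamma$ has no zero on $\Sp^{J-1}$, so $n\ge J$. After discarding the constant pair in the Neumann case, $j$ pairs remain.

For $\cB=\cD$, take instead $W=W_\beta$. By compactness, $\int u\neq0$ on $W_\beta$ when $\beta$ is small. Adjoin to $\pi\circ\gamma$ the integral of the first component of $\eta^l\circ\gamma$. This gives an odd map $\Sp^{j-1}\to\R^{n+1}$ without zeros, so $n\ge j-1$.

\emph{Step 4: positive energy.} Let $k'=k$ if $\cB=\cD$, and $k'=k+1$ if $\cB=\cN$. Let $Z$ be the set of $(u,\xi)\in\cK$ such that $\|u\|_\infty=\varrho$ and $u$ is $L^2$-orthogonal to the first $k'$ eigenfunctions. Choose $\varrho>0$ smaller than the minimum of $\|u\|_\infty$ on the image of $\gamma$. If $\varrho$ is small enough, then \eqref{psi}, $(h_3)$ and \eqref{meas} give, as in \cite{BZ},
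\[
E(z)\ge\tfrac14(\lambda_{k+1}^\cB-\lambda)\int u^2\ge a>0\qquad\text{on }Z.
\]
Extend $\gamma$ to $\mathbb B^J$ by $\gamma(ty)=t\gamma(y)$. Apply Lemma \ref{count} with this $a$, with $a'=a/2$, $b=\max\{a,\max E\circ\gamma\}$ and $W=\emptyset$. The map $\eta^l\circ\gamma$ agrees with $\gamma$ at $0$ and on $\Sp^{J-1}$. So the set where its first component has norm less than $\varrho$ is an open symmetric neighborhood of $0$ whose closure does not meet $\Sp^{J-1}$.

If $n+k'<J$, the Borsuk--Ulam theorem gives a point $y$ on the boundary of this set with $\pi(\gamma(y))=0$ and $\eta^l(\gamma(y))\in Z$. This contradicts Lemma \ref{count}. Hence $n\ge J-k'=j-k$.

For $\cB=\cD$, repeat the argument with $k'=\max\{1,k\}$ and $W=W_\beta$. The set $Z$ is compact, and now $u$ changes sign at each of its points. So $Z\cap W_\beta=\emptyset$ for small $\beta$, and we obtain $n\ge j-\max\{1,k\}$.

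Finally, suppose that $H(x,s)\ge c|s|^q$ for small $s$ on a nonempty open set, and put $\rho=(2^{N+1}/(c\mu))^{1/q}$. For large $\mu$, that set contains at least $c''\rho^{-N}$ disjoint balls of radius $2\rho$, and each of them satisfies \eqref{balls}. This gives $j\ge c'\mu^{N/q}$. \qed

\end{document}
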